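\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\iddbar}{\sqrt{-1}\, \partial \overline{\partial}}
\newcommand{\ddbar}{\partial \overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\operatorname{tr}_{#1} #2}
\newcommand{\osf}{\omega_{\mathrm{flat}}}

\title[The Hermitian continuity equation]{A short proof of existence and collapsing for the Hermitian continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Sherman-Weinkove maximal existence theorem for the continuity equation of Hermitian metrics. The main observation is that the Aubin-Yau inequality holds on every Hermitian manifold, with no gradient term, once $1$ is added to the trace. The resulting estimate also gives their collapsing theorem for elliptic bundles in a single step.
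\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega_0)$ be a compact Hermitian manifold of complex dimension $n$. The \emph{continuity equation} asks for Hermitian metrics $\omega=\omega(s)$ with
\begin{equation} \label{ce}
\omega = \omega_0 - s \Ric(\omega), \qquad s \ge 0,
\end{equation}
where $\Ric(\omega) = -\iddbar \log \det g$ is the Chern-Ricci form of $\omega = \sqrt{-1} g_{i\ov{j}}\, dz^i \wedge d\ov{z}^j$. For K\"ahler metrics the equation is due to La Nave-Tian \cite{LT} (see also Rubinstein \cite{R}). Sherman-Weinkove \cite{SW} introduced the Hermitian version as an elliptic counterpart of the Chern-Ricci flow \cite{G, TW2}, and it has since been studied in \cite{LSS, SS}.

The purpose of this paper is to simplify the proof of the main theorem of \cite{SW}.

\begin{theorem}[Sherman-Weinkove] \label{thm: main}
Set
\[
T = \sup \{ s>0 \mid \omega_0 - s\Ric(\omega_0) + \iddbar \psi > 0 \text{ for some } \psi \in C^{\infty}(M) \}.
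\]
For every $s \in [0,T)$, exactly one Hermitian metric $\omega=\omega(s)$ satisfies \eqref{ce}.
\end{theorem}

Some remarks on the proof and its relation to earlier work are in order.

\medskip
\noindent
1) In \cite{SW} the theorem is reduced to a complex Monge-Amp\`ere equation for $\omega=\chi+\iddbar\varphi$, where $\chi$ is a reference metric. That equation was solved by Cherrier \cite{Ch}, and the main difficulty is to bound $\tr{\chi}{\omega}$. When $\chi$ is K\"ahler, the bound comes from the inequality
\begin{equation} \label{AY}
\Delta \log \tr{\chi}{\omega} \ge - C \tr{\omega}{\chi}
\end{equation}
of Aubin \cite{A} and Yau \cite{Y}. In general there is an extra term, which pairs the torsion of $\chi$ with the gradient of $\tr{\chi}{\omega}$. The usual remedy is to put a nonlinear function of $\varphi$ into the test function, and to trade the gradient of the trace for that of $\varphi$ at a maximum point. Guan-Li \cite{GL} do this in specially adapted coordinates, while \cite{TW2, SW} combine an identity of Cherrier with a device of Phong-Sturm \cite{PS}. For more recent versions of the calculation see \cite{Sm} and \cite[Section 4]{BLZ}.

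\medskip
\noindent
2) We show that the extra term disappears if the trace is shifted by $1$:
\begin{equation} \label{shift}
\Delta \log (1+\tr{\chi}{\omega}) \ge - C \tr{\omega}{\chi}.
\end{equation}
Indeed, \eqref{AY} rests on the Cauchy-Schwarz inequality for a sum of $n$ terms, weighted by the eigenvalues of $\omega$. The torsion contributes one more term to the sum, and we give that term the weight $1$. The K\"ahler maximum principle argument then applies unchanged. We need no commutation formulae for the Chern connection, no nonlinear change of coordinates and no auxiliary function of $\varphi$.

\medskip
\noindent
3) The closest earlier result we know of is that of Tosatti-Weinkove \cite[Section 2]{TW1}, who proved \eqref{AY} when $n=2$ or $\chi$ is balanced. Our computation starts as theirs does, and completing a square in the third order terms goes back to \cite{A, Y, Ch}. We have not found the use of the shift to absorb the torsion in the literature.

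\medskip
\noindent
4) We do not assume Cherrier's theorem or any lemma of \cite{SW}, and we do not use Gauduchon's theorem on conformal factors. Besides linear elliptic theory, the only result we quote is the standard Evans-Krylov estimate (Theorem \ref{EK} below). It plays the same role here as in \cite{SW}.

\medskip

The estimate we derive from \eqref{shift} is precise enough to give the second theorem of \cite{SW} as well. Let $\pi: M \rightarrow S$ be an elliptic bundle, that is, a locally trivial holomorphic fibration by one-dimensional complex tori, over a compact Riemann surface $S$ of genus at least $2$. Let $\omega_S$ be the metric on $S$ with $\Ric(\omega_S)=-\omega_S$. In this case $T=\infty$, and dividing the solution of \eqref{ce} by $1+s$ gives the solution of the \emph{normalized continuity equation}
\begin{equation} \label{nce}
(1+s)\omega(s) = \omega_0 - s \Ric(\omega(s)).
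\end{equation}

\begin{theorem}[Sherman-Weinkove] \label{thm: eb}
Suppose that the metric $\omega_0$ on the elliptic bundle $M$ is Gauduchon, meaning that $\ddbar\omega_0=0$. Then the solution of \eqref{nce} behaves as follows as $s \rightarrow \infty$, with $C$ independent of $s$.
\begin{enumerate}
\item[(i)] $|\omega(s) - \pi^*\omega_S|_{\omega_0} \le C s^{-1/8}$ on $M$.
\item[(ii)] $(M,\omega(s)) \rightarrow (S,\omega_S)$ in the sense of Gromov-Hausdorff.
\item[(iii)] $-C\omega(s) \le \Ric(\omega(s)) \le C\omega(s)$.
\end{enumerate}
\end{theorem}

We add two remarks on this result.

\medskip
\noindent
1) The proof in \cite{SW} imports torsion and curvature bounds from Tosatti-Weinkove-Yang \cite{TWY}. It then applies the maximum principle to the trace twice, first for boundedness and then for convergence. Here we only substitute into the estimate already used for Theorem \ref{thm: main}. This also reaches the endpoint of the range of rates $s^{-\alpha}$, $\alpha<1/8$, obtained in \cite{SW}.

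\medskip
\noindent
2) Our reference metrics are the semi-flat ones of \cite{TWY, SW} (cf.\ \cite{ST}), and the idea of weighting the potential by a power of $s$ also comes from \cite{TWY, SW}. Stretching the base coordinate is a familiar device in collapsing problems; see \cite{GTZ}.

\medskip

Section \ref{section: pre} contains the inequality \eqref{shift} and the resulting estimate. Theorem \ref{thm: main} is proved in Section \ref{section: pf}, and Theorem \ref{thm: eb} in Section \ref{section: ell}.

\section{Preliminaries} \label{section: pre}

Let $\chi$ and $\omega$ be smooth Hermitian metrics on $M$, with components $\chi_{i\ov{j}}$ and $g_{i\ov{j}}$. We write $\tr{\chi}{\omega} = \chi^{\ov{j}k} g_{k\ov{j}}$, and $\Delta = g^{\ov{j}i}\partial_i\partial_{\ov{j}}$ for the complex Laplacian of $\omega$. All derivatives below are ordinary partial derivatives.

Given $K>0$, we call $\chi$ \emph{$K$-bounded} if every point has holomorphic coordinates in which, at that point,
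\begin{equation} \label{Kbd}
\chi_{i\ov{j}} = \delta_{ij}, \qquad |D\chi|^2 + |D^2\chi| \le K.
\end{equation}
Here $|D\chi|$ and $|D^2\chi|$ are the Euclidean norms of the arrays of first and second derivatives of the $\chi_{i\ov{j}}$. Any fixed metric is $K$-bounded for some $K$, as one sees by making linear changes of coordinates in a finite atlas.

\begin{proposition} \label{prop: key}
Suppose that $\chi$ is $K$-bounded, and that $\omega = \chi + \iddbar\varphi$ is a metric with $\Ric(\omega) \le K\chi$. Then
\[
\Delta \log (1+\tr{\chi}{\omega}) \ge - c_n K \tr{\omega}{\chi},
\]
where $c_n>0$ depends only on $n$.
\end{proposition}

\begin{proof}
Put $H = 1+\tr{\chi}{\omega}$. We compute at a point, in coordinates satisfying \eqref{Kbd}. After a unitary change we may assume that $g_{i\ov{j}} = \lambda_i\delta_{ij}$ there, so that
\[
H = 1+\lambda_1+\cdots+\lambda_n, \qquad \tr{\omega}{\chi} = \lambda_1^{-1}+\cdots+\lambda_n^{-1}.
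\]
In this proof, $C$ and the constants implied by $O(\cdot)$ depend only on $n$. Since $g_{i\ov{j}} - \chi_{i\ov{j}} = \partial_i\partial_{\ov{j}}\varphi$, we have
\begin{equation} \label{swap}
\partial_i g_{k\ov{j}} = \partial_k g_{i\ov{j}} + O(\sqrt{K}), \qquad
\partial_i\partial_{\ov{i}}\, g_{k\ov{k}} = \partial_k\partial_{\ov{k}}\, g_{i\ov{i}} + O(K).
\end{equation}
Also $\partial_{\ov{i}}\chi^{\ov{j}k} = -\ov{\partial_i\chi_{k\ov{j}}}$ and $\partial_i\partial_{\ov{i}}\chi^{\ov{j}k} = O(K)$. Differentiating $H = 1+\chi^{\ov{j}k}g_{k\ov{j}}$ twice and using \eqref{swap}, we get for each $i$
\begin{equation} \label{ddH}
\partial_i\partial_{\ov{i}} H = \sum_k \partial_k\partial_{\ov{k}}\, g_{i\ov{i}} - 2\real \sum_{j,k} \partial_k g_{i\ov{j}}\, \ov{\partial_i\chi_{k\ov{j}}} + O(KH).
\end{equation}
The bound on $\Ric(\omega)$ gives $\partial_k\partial_{\ov{k}}\log\det g \ge -K$ for each $k$, that is,
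\begin{equation} \label{ric}
\sum_i \frac{\partial_k\partial_{\ov{k}}\, g_{i\ov{i}}}{\lambda_i} \ge \sum_{i,j} \frac{|\partial_k g_{i\ov{j}}|^2}{\lambda_i\lambda_j} - K.
\end{equation}
Divide \eqref{ddH} by $\lambda_i$, sum over $i$, insert \eqref{ric} and complete the square. With $B_{ijk} = \partial_k g_{i\ov{j}} - \lambda_j\, \partial_i\chi_{k\ov{j}}$, the result is
\begin{equation} \label{lapH}
\Delta H \ge \sum_{i,j,k} \frac{|B_{ijk}|^2}{\lambda_i\lambda_j} - CKH\tr{\omega}{\chi}.
\end{equation}
The last term has absorbed $nK$ and $\sum_{i,j,k} \lambda_j\lambda_i^{-1}|\partial_i\chi_{k\ov{j}}|^2$, because $1$ and $\lambda_j\lambda_i^{-1}$ are at most $H\tr{\omega}{\chi}$.

The same quantities $B_{ijk}$ appear in the gradient of $H$. By \eqref{swap},
\[
\partial_i H = \sum_k \big( \partial_i g_{k\ov{k}} - \lambda_k\, \partial_i\chi_{k\ov{k}} \big) = \tau_i + \sum_k B_{ikk}, \qquad \tau_i = O(\sqrt{K}).
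\]
(The error $\tau_i$ is the trace of the torsion of $\chi$.) Apply the Cauchy-Schwarz inequality to these $n+1$ terms, with the weights $1,\lambda_1,\dots,\lambda_n$. The weights add up to $H$, so
\[
\frac{|\partial_i H|^2}{H} \le |\tau_i|^2 + \sum_k \frac{|B_{ikk}|^2}{\lambda_k}.
\]
Together with \eqref{lapH}, this gives
\[
H\Delta\log H = \Delta H - \sum_i \frac{|\partial_i H|^2}{\lambda_i H} \ge -CKH\tr{\omega}{\chi} - \sum_i \frac{|\tau_i|^2}{\lambda_i}.
\]
The last sum is at most $CK\tr{\omega}{\chi}$, and $H\ge 1$, so the proposition follows.
\end{proof}

We now run the argument of Aubin and Yau, keeping track of the constants.

\begin{corollary} \label{cor: est}
In the setting of Proposition \ref{prop: key}, suppose that
\[
\omega^n = e^{(\varphi+f)/s}\chi^n, \qquad |f| \le m,
\]
for constants $s>0$ and $m \geq 0$. Then $|\varphi| \le m$, and for every $\varepsilon>0$,
\begin{equation} \label{est}
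1+\tr{\chi}{\omega} \le (1+n)(1+\varepsilon)^{n-1} \exp\Big( \frac{2m}{s} + 2c_nKm\,(1+\varepsilon^{-1}) \Big).
\end{equation}
\end{corollary}

\begin{proof}
At a maximum of $\varphi$ we have $\omega\le\chi$, hence $\varphi+f\le 0$. At a minimum the inequalities are reversed. Thus $|\varphi|\le m$.

Let $A = c_nK(1+\varepsilon^{-1})$, and let $x_0$ be a maximum point of
\[
Q = \log(1+\tr{\chi}{\omega}) - A\varphi.
\]
Since $\Delta\varphi = n-\tr{\omega}{\chi}$, Proposition \ref{prop: key} gives $0 \ge (A-c_nK)\tr{\omega}{\chi} - nA$ at $x_0$. In other words, $\tr{\omega}{\chi} \le n(1+\varepsilon)$ there. Maclaurin's inequality for the numbers $\lambda_i^{-1}$ then gives, at $x_0$,
\[
\tr{\chi}{\omega} \le n \Big( \frac{\tr{\omega}{\chi}}{n} \Big)^{n-1} \frac{\omega^n}{\chi^n} \le n(1+\varepsilon)^{n-1}e^{2m/s}.
\]
Now \eqref{est} follows from $Q\le Q(x_0)$ and $|\varphi|\le m$.
\end{proof}

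Finally, we state the form of the Evans-Krylov estimate that we use.

\begin{theorem}[{\cite[Theorem 1.1]{TWWY}}] \label{EK}
Let $\omega=\chi+\iddbar\varphi>0$ satisfy $\omega^n = e^F\chi^n$ on $M$. If $|\varphi|$, $\tr{\chi}{\omega}$ and $\|F\|_{C^{1/2}}$ are at most $L$, then $\|\varphi\|_{C^{2,\alpha}} \le C$, where $\alpha\in(0,1)$ and $C$ depend only on $(M,\chi)$ and $L$.
\end{theorem}

\section{Proof of Theorem \ref{thm: main}} \label{section: pf}

At $s=0$ the only solution is $\omega_0$, so fix $s\in(0,T)$.

\medskip
\noindent
\emph{Reduction.} The parameters $s$ satisfying the positivity condition in the definition of $T$ form a convex set containing $0$. Hence there is a smooth function $\psi$ with
\[
\chi := \omega_0 - s\Ric(\omega_0) + \iddbar\psi > 0.
\]
The function $f = \psi + s\log(\omega_0^n/\chi^n)$ satisfies
\begin{equation} \label{pair}
\chi + s\Ric(\chi) = \omega_0 + \iddbar f.
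\end{equation}
For $t\in[0,1]$, consider the equation
\begin{equation} \label{ma}
\omega^n = e^{(\varphi+tf)/s}\chi^n, \qquad \omega = \chi+\iddbar\varphi>0.
\end{equation}
Applying $s\iddbar\log$ and using \eqref{pair}, we see that a smooth solution satisfies
\begin{equation} \label{path}
\omega + s\Ric(\omega) = \omega_0 + (1-t)\iddbar f.
\end{equation}
For $t=1$ this is \eqref{ce}.

\medskip
\noindent
\emph{Uniqueness.} If $\omega$ and $\omega'$ both solve \eqref{ce}, then $\omega'-\omega = s\iddbar u$ for $u = \log(\omega'^n/\omega^n)$. At a maximum of $u$ we have $\omega'\le\omega$, so $u\le 0$ on $M$. By symmetry $u=0$, and so $\omega'=\omega$.

\medskip
\noindent
\emph{Existence.} Let $E$ be the set of $t\in[0,1]$ for which \eqref{ma} has a smooth solution. By Schauder theory, any $C^{2,\alpha}$ solution is smooth. Taking $\varphi=0$ shows that $0\in E$, so we will have $1\in E$ once $E$ is known to be open and closed.

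The linearization of $\varphi\mapsto\log(\omega^n/\chi^n)-\varphi/s$ at a solution is
\[
\Delta - 1/s : C^{2,\alpha}(M) \rightarrow C^{\alpha}(M).
\]
This operator is injective by the maximum principle. It has index zero, because it differs by lower order terms from a constant multiple of the Riemannian Laplacian of $\omega$. It is therefore invertible, and $E$ is open by the implicit function theorem.

For closedness, choose $K$ so large that $\chi$ is $K$-bounded and
\[
\omega_0 + (1-t)\iddbar f \le sK\chi \qquad \text{for all } t\in[0,1].
\]
By \eqref{path}, every solution of \eqref{ma} has $\Ric(\omega)\le K\chi$. Corollary \ref{cor: est}, applied to $tf$ with $m=\sup|f|$ and $\varepsilon=1$, bounds $|\varphi|$ and $\tr{\chi}{\omega}$ independently of $t$. In particular $\chi^{\ov{j}i}\partial_i\partial_{\ov{j}}\varphi = \tr{\chi}{\omega}-n$ is bounded, so the linear $W^{2,p}$ estimate with $p>2n$ bounds $\varphi$ in $C^1$. Theorem \ref{EK}, with $F=(\varphi+tf)/s$, now bounds $\varphi$ in $C^{2,\alpha}$.

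Thus if $t_j\in E$ and $t_j\rightarrow t$, a subsequence of the corresponding solutions converges in $C^2$ to some $\varphi\in C^{2,\alpha}$. The form $\chi+\iddbar\varphi$ is nonnegative and its top power is $e^{(\varphi+tf)/s}\chi^n>0$, so it is positive. Hence $t\in E$, and Theorem \ref{thm: main} is proved. \qed

\medskip

The interval $[0,T)$ cannot be enlarged. If $\omega$ solves \eqref{ce} for some $s$, then $\psi = s\log(\omega^n/\omega_0^n)$ gives $\omega_0-s\Ric(\omega_0)+\iddbar\psi=\omega>0$. Positivity persists when $s$ is increased slightly, so $s<T$.

\section{Elliptic bundles} \label{section: ell}

We now prove Theorem \ref{thm: eb}. We write $\omega_S$ also for $\pi^*\omega_S$, and $C$ for constants independent of $s$. Cover $M$ by finitely many trivializations $U\times(\mathbb{C}/\Lambda)$ with coordinates $(z,w)$, each relatively compact in a larger one, and write $\omega_S = \sqrt{-1}\,\sigma(z)\,dz\wedge d\ov{z}$.

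We first recall the construction of the semi-flat form (cf.\ \cite{TWY}). Let $a(z)>0$ be the average over the fiber of the coefficient $(g_0)_{w\ov{w}}$ of $\omega_0$. On each fiber, let $\rho$ be the solution with average zero of
\[
\partial_w\partial_{\ov{w}}\,\rho = a(z) - (g_0)_{w\ov{w}}.
\]
Its Fourier series shows that $\rho$ is smooth in $(z,w)$. It does not depend on the trivialization, since biholomorphisms of tori are affine. So $\osf = \omega_0+\iddbar\rho$ is a global form, with $w\ov{w}$ coefficient $a$.

Integration over the fibers commutes with $\ddbar$. Since $\ddbar\omega_0=0$, the area of the fibers is a harmonic function on $S$, and hence constant. Thus $a$ is constant in each trivialization. The volume form $\Omega = 2\,\osf\wedge\omega_S$ has local density $2a\sigma$, and therefore
\begin{equation} \label{Omega}
\iddbar\log\Omega = \omega_S.
\end{equation}
For $\psi = s\log(\Omega/\omega_0^2)$ we get $\omega_0-s\Ric(\omega_0)+\iddbar\psi = \omega_0+s\omega_S>0$, so $T=\infty$. Let $\omega' = (1+s)\omega(s)$ be the solution of \eqref{ce}. We compare it with
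\[
\chi = \osf + s\omega_S.
\]

\begin{lemma} \label{lem: close}
For all large $s$, the form $\chi$ is a metric, $\omega_0\le C\chi$, and
\[
(1-Cs^{-1/8})\chi \le \omega' \le (1+Cs^{-1/8})\chi.
\]
\end{lemma}

\begin{proof}
In the coordinates $(\zeta,w) = (\sqrt{s}\,z,w)$, the matrix of $\chi$ is
\[
\begin{pmatrix} \sigma(z) + p/s & q/\sqrt{s} \\ \ov{q}/\sqrt{s} & a \end{pmatrix},
\]
where $p$ and $q$ are smooth functions of $(z,w)$ that do not depend on $s$. For large $s$ this matrix is uniformly equivalent to the identity. Its first and second derivatives in $(\zeta,w)$ are $O(s^{-1/2})$, because $a$ is constant and $\partial_\zeta = s^{-1/2}\partial_z$. Normalizing the matrix at a given point by a linear change of coordinates, we see that $\chi$ is $K$-bounded with $K=Cs^{-1/2}$. The coefficients of $\omega_0$ in the coordinates $(\zeta,w)$ are bounded, so $\omega_0\le C\chi$. By \eqref{ce}, $\Ric(\omega')\le\omega_0/s\le K\chi$ for large $s$.

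Since $\chi^2 = s\Omega+\osf^2$, the function
\[
f = \rho - s\log\frac{\chi^2}{s\Omega}
\]
satisfies $|f|\le C$, and by \eqref{Omega} it satisfies \eqref{pair}. Define $\varphi$ by $\omega'^2 = e^{(\varphi+f)/s}\chi^2$. Then \eqref{pair} and \eqref{ce} give
\[
\chi+\iddbar\varphi = \omega_0 - s\Ric(\omega') = \omega'.
\]
We may therefore apply Corollary \ref{cor: est} with $K=Cs^{-1/2}$, $m=C$ and $\varepsilon=s^{-1/4}$. For the eigenvalues $\lambda_1,\lambda_2$ of $\omega'$ with respect to $\chi$, it gives
\[
\lambda_1+\lambda_2 \le 2+Cs^{-1/4}, \qquad \lambda_1\lambda_2 = e^{(\varphi+f)/s} \ge 1-C/s.
\]
Hence
\[
(\lambda_1-1)^2+(\lambda_2-1)^2 = (\lambda_1+\lambda_2)(\lambda_1+\lambda_2-2) + 2(1-\lambda_1\lambda_2) \le Cs^{-1/4},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: eb}]
Part (i) follows from Lemma \ref{lem: close} on dividing by $1+s$, since
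\[
\frac{\chi}{1+s} = \omega_S + \frac{\osf-\omega_S}{1+s}.
\]

For (ii), let $d_s$ and $d_S$ be the distance functions of $(M,\omega(s))$ and $(S,\omega_S)$, and let $x,y\in M$. Fix $s_0$ with $\osf+s_0\omega_S>0$. Then $\chi\ge(s-s_0)\omega_S$, so the lemma gives $\omega(s)\ge(1-Cs^{-1/8})\omega_S$. Consequently
\[
d_s(x,y) \ge d_S(\pi(x),\pi(y)) - Cs^{-1/8}.
\]
In the other direction, lift a minimizing geodesic from $\pi(x)$ to $\pi(y)$ to a path that starts at $x$ and is $\omega_0$-orthogonal to the fibers. Join its endpoint to $y$ by a shortest path in the fiber. The whole path has $\omega_0$-length at most $C$, and its projection has length $d_S(\pi(x),\pi(y))$. By (i),
\[
d_s(x,y) \le d_S(\pi(x),\pi(y)) + Cs^{-1/16}.
\]
Since $\pi$ is surjective, these two inequalities prove (ii).

For (iii), the lemma gives $0<\omega_0\le C\omega' = C(1+s)\omega(s)$. Both bounds now follow from
\[
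\Ric(\omega(s)) = \frac{1}{s}\,\omega_0 - \frac{1+s}{s}\,\omega(s). \qedhere
\]
\end{proof}

\end{document}
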